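\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}

\def\qed{\hspace*{\fill}\ensuremath{\blacksquare}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{cor}[prp]{Corollary}

\begin{document}

\title{Existence and Uniqueness of Multiphase Space \\
       in Classical Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We reconstruct the finite-dimensional geometry of a classical field theory
from its local observables and its covariant symplectic structure. In
dimension $n\geqslant3$, a theory of any differential order whose small
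oscillations are $N$ scalar waves with a common light cone is locally
equivalent to a Monge--Amp\`ere theory if $N=1$ and to a first order theory
if $N\geqslant2$. The latter is always a brane or its sigma model limit, with
a Wess--Zumino term. If the energy is positive, this first order description
is unique up to point transformations. With two light cones, existence can
fail even for Poincar\'e invariant theories.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and General Setup}

The multisymplectic formalism describes a first order field theory by means
of the extended multiphase space $P=\bigwedge^n_{n-1}T^*E$ of its
configuration bundle $E$. Forger, Paufler and R\"omer \cite{FPR} classified
the Hamiltonian multivector fields and Poisson forms on $P$, and asked how
these finite-dimensional structures are related to covariant phase space
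with its Peierls--DeWitt bracket. The passage from $P$ to covariant phase
space has been worked out in Refs~\cite{FR,FS}. Here we go in the opposite
direction. Covariant phase space is insensitive to auxiliary fields and to
invertible redefinitions involving derivatives, whereas $P$ is built from one
particular choice of fields, in which the Lagrangian happens to be of first
order. Does a given theory have a multiphase space at all? Can it have more
than one? We answer both questions for scalar theories with one light cone,
and the second for all regular first order theories of several fields with
positive energy.

The closest earlier work is of three kinds. First, a conserved symplectic
current yields a Lagrangian \cite{BHL,Kh,Gr}, but in general its order is not
controlled and its field equations are only consequences of the given ones.
Second, B\"acklund's theorem and its extension to differential equations
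\cite{AKO} concern transformations that preserve a jet space of fixed finite
order, which a general invertible redefinition does not. Third, the question
whether ghost-free higher derivative theories are ordinary theories in
disguise has been much discussed \cite{dRM,CKR}. Crisostomi, Klein and Roest
\cite{CKR} analyze it for Lagrangians of second order and for specific
classes of transformations. We restrict neither the order of the theory nor
that of the transformations.

The article is organized as follows. The rest of this introduction fixes the
setting and states the main theorems. Section~2 proves uniqueness. Section~3
constructs the configuration space and Section~4 the Lagrangian, which is
determined explicitly in Section~5. Section~6 returns to the Hamiltonian
vector fields of Ref.~\cite{FPR} and gives two counterexamples, and Section~7
draws conclusions. The appendix shows that for analytic Lagrangians and
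$n\geqslant4$, our hypothesis follows at generic points from a condition on
geometrical optics alone.

Consider a finite system of differential equations in the independent
variables $x^0,\ldots,x^{n-1}$, and let $\cE$ be its infinite prolongation,
that is, the space of formal solutions \cite{KV}. We work in an open part of
$\cE$ whose images in the finite jet spaces are submanifolds, with surjective
submersions between them. Functions and forms on $\cE$ are smooth and involve
finitely many derivatives; the functions are the local observables.
\emph{All statements are local}: they concern germs at a point of $\cE$.

The total derivatives $D_\mu$ span the Cartan distribution. They act by Lie
derivative on the module $\cM$ of one-forms that annihilate it, whose
elements are the local observables of the linearized theory. The variation
$\delta f=df-D_\mu f\,dx^\mu$ extends to a differential on $\bigwedge\cM$
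that commutes with the $D_\mu$, and
\begin{equation} \label{eq:D}
 d\theta~=~\delta\theta+dx^\mu\wedge D_\mu\theta
 \qquad\mbox{for $\theta\in\cM$}~.
\end{equation}
A \emph{field theory} is such a space $\cE$ together with a current
$\Omega=\Omega^\mu\,d^{\,n}x_\mu$, where $\Omega^\mu\in\bigwedge^2\cM$ and
$D_\mu\Omega^\mu=0$. The current is taken modulo trivial currents
$D_\nu\Omega^{\mu\nu}$, with $\Omega^{\mu\nu}$ antisymmetric in $\mu,\nu$.
Every Lagrangian provides such a current \cite{CW,Zu}. For hyperbolic
theories, its integral over a Cauchy surface is the symplectic form of the
Peierls--DeWitt bracket \cite{FR}. An \emph{equivalence} of field theories is
a diffeomorphism $\cE\to\cE'$ that preserves the oriented Cartan distribution
and the class of $\Omega$. Thus the new fields and the new independent
variables may depend on derivatives of any finite order.

A formally self-adjoint $N\times N$ matrix operator of second order, with
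coefficients on $\cE$, has the form
$J=D_\mu A^{\mu\nu}D_\nu+A^\mu D_\mu+A'$, with symmetric matrices
$A^{\mu\nu}=A^{\nu\mu}$ and antisymmetric matrices $A^\mu$. Its symbol is
$A(\xi)=A^{\mu\nu}\xi_\mu\xi_\nu$, and its Green current is
\begin{equation} \label{eq:GREEN}
 \Omega_J^\mu(u,v)~=~u\cdot A^{\mu\nu}D_\nu v-v\cdot A^{\mu\nu}D_\nu u
 +u\cdot A^\mu v~.
\end{equation}

\begin{dfn} \label{dfn:MODES}~~
 A \textbf{system of $N$ modes} is a column $\theta$ of $N$ forms
 $\theta^i\in\cM$, together with an operator $J$ as above for which
 $\det A(\xi)$ is a nonzero polynomial at the point considered, such that
 \begin{enumerate}
  \item the $\theta^i$ and their total derivatives generate $\cM$, with
        $J\theta=0$ and its total derivatives as defining relations;
  \item $\Omega$ is represented by the Green current of $J$, evaluated
        on $\theta$.
 \end{enumerate}
 The modes are \textbf{positive} if there are a covector $\tau$ and a vector
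 $e$ with $\tau(e)=1$ such that $A(\tau)$ is positive definite and $A(\xi)$
 is negative definite whenever $\xi\neq0$ and $\xi(e)=0$. They have
 \textbf{one light cone} if $A^{\mu\nu}_{ij}=g^{\mu\nu}G_{ij}$ with $g$ and
 $G$ nondegenerate, and a \textbf{fixed light cone} if moreover $g$ can be
 chosen to depend on $x$ only.
\end{dfn}

In words, the \emph{linearized} theory can be put into two-derivative form by
a local linear change of variables that depends locally on the background.
The $\theta^i$ need not be the variations of any fields. Positivity is
Christodoulou's regular hyperbolicity \cite{Ch}: short waves carry positive
energy. It holds, for instance, if $g$ has signature $(+,-,\ldots,-)$ and $G$
is positive definite.

These notions are invariant under $\theta\mapsto a\theta$, for an invertible
matrix of functions $a$. Except for the last one, they are also invariant
under a change of independent variables. Indeed, $\cM$ is intrinsic, $J$
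transforms as an operator with values in densities, and Green's formula
determines $\Omega_J$ up to a trivial current. We write
$\theta_I=D_I\theta$ for a multi-index $I$. If $A^{00}$ is invertible, as we
shall always arrange, the $\theta^i_I$ with at most one zero in $I$ form a
basis of $\cM$.

We call a Lagrangian $L$ for fields $q^1,\ldots,q^N$ \emph{normal} if the
expressions $\Delta_i=-\delta L/\delta q^i$ are of second order and their
symbol has nonzero determinant. Then $\theta^i=\delta q^i$ and the
linearization of $\Delta$ form a system of modes; this fixes our sign
convention for $\Omega$. The first main result is a converse.

\begin{thm} \label{thm:EX}~~
 Let $n\geqslant3$. A field theory that has $N$ modes with one light cone is
 equivalent to the theory of a normal Lagrangian for $N$ fields. If $N=1$,
 its field equation is a Monge--Amp\`ere equation. If $N\geqslant2$, the
 Lagrangian can be chosen to be of first order.
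\end{thm}

No assumption is made on signatures, and the original theory need not be
given by a Lagrangian. The first order theories that arise can be listed.
Let $E$ be the manifold with coordinates $(x^\mu,q^i)$; forms on $E$ are
understood to be pulled back to the graph of the field.

\begin{thm} \label{thm:CL}~~
 For $N\geqslant2$, the Lagrangian of Theorem~\ref{thm:EX} can be written as
 \begin{equation} \label{eq:BRANE}
  L\,d^{\,n}x~=~\frac1c\Bigl(\sqrt{\det\bigl(\delta^\mu_\nu+
  c\,g^{\mu\lambda}G_{ij}V^i_\lambda V^j_\nu\bigr)}-1\Bigr)\,
  e^0\wedge\ldots\wedge e^{n-1}\,+\,\alpha~.
 \end{equation}
 Here $c$, $g^{\mu\nu}$, $G_{ij}$ are functions on $E$, $(e^\mu,dq^i)$ is a
 coframe, $\alpha$ is an $n$-form on $E$, and $dq^i=V^i_\mu e^\mu$ on the
 graph. The expression is extended smoothly to $c=0$. If the light cone is
 fixed, then for every $N\geqslant1$ the independent variables can be kept,
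 and
 \begin{equation} \label{eq:SIGMA}
  L\,d^{\,n}x~=~\tfrac12\,g^{\mu\nu}(x)\,G_{ij}(x,q)\,q^i_\mu q^j_\nu\;
  d^{\,n}x\,+\,\alpha~.
 \end{equation}
\end{thm}

Where $c\neq0$, eq.~(\ref{eq:BRANE}) is, up to sign and a change of
$\alpha$, the Nambu--Goto action for a metric conformal to
$g_{\mu\nu}e^\mu e^\nu+c\,G_{ij}dq^idq^j$. Eq.~(\ref{eq:SIGMA}) is a sigma
model. The form $\alpha$ contains the potential, magnetic and Wess--Zumino
terms. The theorem is a scalar counterpart, valid in all orders, of the
characterization of Born--Infeld electrodynamics and its relatives by the
absence of birefringence \cite{Bo,RT}.

Uniqueness requires positivity but no condition on light cones.

\begin{thm} \label{thm:UN}~~
 Let $n\geqslant2$. An equivalence between the theories of two normal first
 order Lagrangians, one of which has positive modes, is the prolongation of a
 contact transformation, and the numbers of fields agree. If $N\geqslant2$,
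 it is the prolongation of a diffeomorphism $E\to E'$ that carries one
 Lagrangian into the other, up to a closed $n$-form on $E$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of positive modes}

In this section we show that the symplectic structure singles out the span
of the $\theta^i$. The idea is that a transformation of positive order would
amplify the energy of short waves without bound.

\begin{prp} \label{prp:UN}~~
 Let $(\theta,J)$ and $(\theta',J')$ be systems of $N$ and $N'$ modes of the
 same theory, with $n\geqslant2$, and let the second be positive. Then
 $N=N'$, and $\theta'=a\theta$, $J=a^TJ'a$ for an invertible matrix of
 functions $a$.
\end{prp}
\textbf{Proof.}~~Perturbing $\tau$ and changing the $x^\mu$ linearly, we may
assume that $J'$ is positive for $\tau=dx^0$, $e=\partial_0$ and that
$A^{00}$ is invertible. Then $\cM$ is a free module over the spatial
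differential operators, with basis $Y=(\theta,D_0\theta)$, and $D_0Y=KY$ for
a spatial operator $K$. Modulo spatial divergences, $\Omega^0$ is the
bilinear form $Y\cdot WY$ for a unique spatial operator $W$, which depends
only on the class of $\Omega$. The same holds for the primed objects. Writing
$Y'=UY$, we get
\begin{equation} \label{eq:UW}
 W~=~U^*W'U~,\qquad K'U~=~UK+D_0U~,
\end{equation}
where $D_0U$ is obtained by differentiating the coefficients of $U$.

Label the blocks by $r,s\in\{0,1\}$. The orders of $W_{rs}$ and $K_{rs}$ are
at most $1-r-s$ and $1+r-s$, respectively. For a spatial covector $\xi$, put
$A^{0\xi}=A^{0\mu}\xi_\mu$. The symbols of these orders are
\[
 w=\begin{pmatrix}2iA^{0\xi}&A^{00}\\-A^{00}&0\end{pmatrix},\qquad
 k=\begin{pmatrix}0&1\\(A^{00})^{-1}A(\xi)&-2i(A^{00})^{-1}A^{0\xi}
   \end{pmatrix},
\]
so $wk=\operatorname{diag}(A(\xi),-A^{00})$. In particular, $w'k'$ is
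negative definite for $\xi\neq0$.

Let $m$ be the least integer such that each $U_{rs}$ has order at most
$m+r-s$, and let $u$ be the corresponding symbol. If $m>0$, the leading terms
of eq.~(\ref{eq:UW}) give $u^\dagger w'u=0$ and $k'u=uk$. Hence
$u^\dagger w'k'u=0$ and so $u=0$, contrary to the choice of $m$. Thus
$m\leqslant0$, which means that $\theta'=a\theta$ with a matrix of functions
$a$. It has rank $N'$, since the $\theta'^{\,i}$ are independent. Taking
symbols with $m=0$ gives $w=u^\dagger w'u$, and since $w$ is invertible,
$N\leqslant N'$. So $a$ is invertible.

Finally, $J$ and $a^TJ'a$ have the same $W$, hence the same coefficient of
$D_0^2$. Their difference annihilates $\theta$ and involves only the basis
elements $\theta_I$, so it vanishes. \qed

\medskip\noindent
\textbf{Remark.}~~We shall use the following standard facts about Pfaffian
systems \cite[Ch.~II]{EDS}. Suppose that
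\begin{equation} \label{eq:STR}
 d\theta^i~\equiv~\varpi^\mu\wedge\theta^i_\mu\quad\bmod\theta~,
\end{equation}
with $\theta^i,\varpi^\mu,\theta^i_\mu$ independent. These forms span the
annihilator of the Cauchy characteristics of the system $\theta$. The system
therefore descends to the space $Z$ of characteristics, a manifold of
dimension $n+N+nN$. For $N\geqslant2$, the span of $\theta$ and $\varpi$ is
also determined by the system, and hence descends to $Z$. Indeed, it is the
intersection, over all $(a_i)\neq0$, of the spaces spanned by $\theta$ and by
the forms $a_i\,i_Xd\theta^i$ with $\theta(X)=0$.

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:UN}.}~~By Proposition~\ref{prp:UN}, the
equivalence preserves the span of the $\delta q^i$. These forms satisfy
eq.~(\ref{eq:STR}) with $\varpi^\mu=dx^\mu$. By the remark, the equivalence
preserves the span of $dx^\mu,dq^i,dq^i_\mu$ and, if $N\geqslant2$, that of
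$dx^\mu,dq^i$. So it is the prolongation of a contact transformation or of a
point transformation, respectively.

In the case of a point transformation, use it to identify $E$ with $E'$. Then
$J=J'$. The expressions $\Delta$ and $\Delta'$ are affine in the second
derivatives, with the same symbol and the same zeros, so they coincide. Thus
$L-L'$ is a first order Lagrangian with vanishing symbol. For any such
Lagrangian, the higher derivatives with respect to the $q^i_\mu$ are
antisymmetric in the Greek indices. It is therefore a combination of minors
of $(q^i_\mu)$, that is, it is given by an $n$-form $\alpha$ on $E$. Its
Euler--Lagrange expressions are the pull-backs of
$i_{\partial/\partial q^i}\,d\alpha$, so here $d\alpha=0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The configuration space}

In this section and the next two, $n\geqslant3$ and $(\theta,J)$ is a system
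of modes with one light cone. The first task is to find new independent
variables and fields for which $\theta^i=\delta q^i$. We write
\begin{equation} \label{eq:BOX}
 \Box~=~G^{-1}J~=~g^{\mu\nu}D_\mu D_\nu+B^\mu D_\mu+C~.
\end{equation}
Let $\cM_p$ be the span of the $\theta^i_I$ with $|I|\leqslant p$. At each
point, replacing $D_\mu$ by $\xi_\mu$ identifies $\cM_p/\cM_{p-1}$ with $N$
copies of the degree $p$ part of the ring $R=\mathbb{R}[\xi]/(g(\xi,\xi))$.
Our basis of $\cM$ decomposes each $t\in\cM\otimes\cM$ into components
$t_{p,q}$, which we regard as arrays of elements $t_{jk}(\xi,\eta)$ of
$R\otimes R$. We embed $\bigwedge^2\cM$ by
$\phi\wedge\psi=\phi\otimes\psi-\psi\otimes\phi$. Since $n\geqslant3$, the
complex null cone is irreducible, so $R\otimes R$ has no zero divisors. Symbol
arguments like the next one are familiar from the theory of conservation laws
\cite{Ge,KV}.

\begin{lem} \label{lem:CORNER}~~
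 Let $t\in(\cM\otimes\cM)^N$, and suppose that $t_{p',q'}=0$ whenever
 $p'\geqslant p$, $q'\geqslant q$ and $(p',q')\neq(p,q)$. Then
 \[
  (\Box t)_{p+1,q+1}~=~2g(\xi,\eta)\,t_{p,q}~.
 \]
 In particular, $\Box t=0$ implies $t=0$.
\end{lem}
\textbf{Proof.}~~Because $g(\xi,\xi)=0$ in $R$, the operator
$g^{\mu\nu}D_\mu D_\nu$ maps $\cM_p$ into $\cM_{p+1}$. By the Leibniz rule,
$\Box$ raises each of the two degrees by at most one. Only the cross term
$2g^{\mu\nu}D_\mu\otimes D_\nu$ raises both. For the last statement, choose a
maximal bidegree of $t$. \qed

\medskip

Put $T=\delta\theta$. Applying $\delta$ to $\Box\theta=0$ gives
\begin{equation} \label{eq:VAR}
 \Box T+\delta g^{\mu\nu}\wedge\theta_{\mu\nu}
 +\delta B^\mu\wedge\theta_\mu+\delta C\wedge\theta~=~0~.
\end{equation}
For arbitrary $\Xi^\mu\in\cM$, set $T'=T-\Xi^\mu\wedge\theta_\mu$. Since
\[
 \Box\theta_\mu~=~-(D_\mu g^{\lambda\nu})\theta_{\lambda\nu}
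 -(D_\mu B^\lambda)\theta_\lambda-(D_\mu C)\theta~,
\]
eq.~(\ref{eq:VAR}) becomes
\begin{equation} \label{eq:VAR2}
 \Box T'+h^{\mu\nu}\wedge\theta_{\mu\nu}+\beta^\mu\wedge\theta_\mu
 ~\equiv~0\quad\bmod\theta~,
\end{equation}
with scalar forms $h^{\mu\nu}$ and matrices of forms $\beta^\mu$ given by
\begin{align}
 h^{\mu\nu}~&=~\delta g^{\mu\nu}-\Xi^\lambda D_\lambda g^{\mu\nu}
  +g^{\lambda\mu}D_\lambda\Xi^\nu+g^{\lambda\nu}D_\lambda\Xi^\mu~,
  \label{eq:H}\\
 \beta^\mu~&=~\delta B^\mu-\Xi^\lambda D_\lambda B^\mu
  +B^\lambda D_\lambda\Xi^\mu+g^{\lambda\nu}D_\lambda D_\nu\Xi^\mu~.
  \label{eq:BETA}
\end{align}

\begin{prp} \label{prp:STR}~~
 There are forms $\Xi^\mu\in\cM$ and a matrix $\Lambda$ of forms in $\cM$
 such that $T=\Xi^\mu\wedge\theta_\mu+\Lambda\wedge\theta$. Thus
 eq.~(\ref{eq:STR}) holds with $\varpi^\mu=dx^\mu+\Xi^\mu$. If the light cone
 is fixed, one can take $\Xi^\mu=0$.
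\end{prp}
\textbf{Proof.}~~By eq.~(\ref{eq:VAR2}), $\Box T'$ has no component with both
degrees $\geqslant3$. By Lemma~\ref{lem:CORNER}, $T'$ has none with both
degrees $\geqslant2$, whatever the choice of $\Xi$. Suppose that
$t=T'_{p,1}\neq0$, with $p\geqslant1$ maximal. Let $h_j(\xi,\eta)$ be the
degree $p+1$ component of $-h^{\mu\nu}\eta_\mu\eta_\nu$. The component
$(p+1,2)$ of eq.~(\ref{eq:VAR2}) reads
\[
 2g(\xi,\eta)\,t^i_{jk}~=~
 \begin{cases}
  h_j(\xi,\eta)\,\delta^i_k&\mbox{if $p\geqslant2$},\\
  h_j(\xi,\eta)\,\delta^i_k-h_k(\eta,\xi)\,\delta^i_j&\mbox{if $p=1$}.
 \end{cases}
\]
For $p\geqslant2$, it follows that $t^i_{jk}=t_j(\xi,\eta)\delta^i_k$. For
$p=1$, we get $t^i_{jk}=t_j(\xi,\eta)\delta^i_k-t_k(\eta,\xi)\delta^i_j$: if
$N\geqslant2$, take $t_j=t^k_{jk}$ for one fixed $k\neq j$, and if $N=1$, use
the antisymmetry of $t$. In both cases $t_j=t_j^\mu(\xi)\eta_\mu$. Adding to
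$\Xi^\mu$ a form with symbol $t^\mu_j$ removes $t$ and lowers $p$. After
finitely many steps, $T'\equiv0\bmod\theta$, and eq.~(\ref{eq:STR}) follows
from eq.~(\ref{eq:D}).

If $\delta g=0$, then by eq.~(\ref{eq:VAR}), $\Box T$ has no component with
both degrees $\geqslant2$. So $T$ has none with both degrees $\geqslant1$.
\qed

\medskip

The next lemma says that the light cone depends on first derivatives only,
and that a wave does not change its own speed.

\begin{lem} \label{lem:H}~~
 Let $N\geqslant2$ and let $\Xi$ be as in Proposition~\ref{prp:STR}. Then
 \begin{equation} \label{eq:H1}
  h^{\mu\nu}~\equiv~\phi\,g^{\mu\nu}+h_j^{\mu\nu\rho}\,\theta^j_\rho
  \quad\bmod\theta
 \end{equation}
 for some $\phi\in\cM$ and functions $h_j^{\mu\nu\rho}$, and
 $h_j^{\mu\nu\rho}\xi_\mu\xi_\nu\xi_\rho=0$ for all complex null $\xi$.
\end{lem}
\textbf{Proof.}~~With $T'=\Lambda\wedge\theta$, eq.~(\ref{eq:VAR2}) takes the
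form
\begin{equation} \label{eq:VAR3}
 h^{\mu\nu}\wedge\theta_{\mu\nu}+\bigl(\beta^\mu
 +2g^{\lambda\mu}D_\lambda\Lambda+[B^\mu,\Lambda]\bigr)\wedge\theta_\mu
 ~\equiv~0\quad\bmod\theta~.
\end{equation}
Its components $(p,2)$ with $p\geqslant2$ and $i=k\neq j$ give
eq.~(\ref{eq:H1}).

The remaining assertion does not depend on the basis $\theta$, so we may
assume $G$ to be constant. By self-adjointness, $B^\mu$ then takes values in
the Lie algebra of scalar plus $G$-antisymmetric matrices, and by
eq.~(\ref{eq:BETA}), so does $\beta^\mu$. Let a subscript $\circ$ denote the
complementary, $G$-symmetric and trace-free part of a matrix. Insert
eq.~(\ref{eq:H1}) into eq.~(\ref{eq:VAR3}) and use
$g^{\mu\nu}\theta_{\mu\nu}\equiv-B^\mu\theta_\mu$. By Cartan's lemma, the
resulting coefficient of $\theta_\mu$ lies in $\cM_1$. Hence
\[
 2g^{\lambda\mu}D_\lambda\Lambda_\circ+[B^\mu,\Lambda_\circ]
 ~\equiv~\bigl(h_j^{\lambda\nu\mu}\,\theta^i_{\lambda\nu}\bigr)_\circ
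 \quad\bmod\cM_1~.
\]
The right hand side lies in $\cM_2$, so comparison of leading symbols gives
$\Lambda_\circ\in\cM_1$. Now take symbols of degree $2$ and contract with
$\xi_\mu$. The left hand side vanishes on the null cone. Thus for null $\xi$
and every vector $u$, the matrix
$u^i\,h_j^{\lambda\nu\mu}\xi_\lambda\xi_\nu\xi_\mu$ has no $\circ$-part.
Choosing $u$ to make it $G$-symmetric, we obtain a scalar matrix of rank at
most one. Since $N\geqslant2$, it is zero. \qed

\begin{prp} \label{prp:FROB}~~
 If $N\geqslant2$, the Pfaffian system spanned by $\theta$ and $\varpi$ is
 completely integrable.
\end{prp}
\textbf{Proof.}~~By the remark in Section~2, we can add multiples of $\theta$
to the $\Xi^\mu$ so that the span of the $\varpi^\mu$ descends to $Z$.
Eq.~(\ref{eq:H}) can be rewritten as
\begin{equation} \label{eq:H2}
 h^{\mu\nu}~\equiv~dg^{\mu\nu}+g^{\lambda\mu}\,i_{D_\lambda}d\varpi^\nu
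 +g^{\lambda\nu}\,i_{D_\lambda}d\varpi^\mu\quad\bmod\varpi~.
\end{equation}
This expression is tensorial if we change the basis $\varpi$ and take
$D_\lambda$ to be the dual frame of the Cartan distribution. Rescaling $g$
only rescales it and adds a multiple of $g$. We may therefore work with a
coframe $\theta^i,\varpi^\mu,\pi^i_\mu$ defined on $Z$, with
$d\theta^i\equiv\varpi^\mu\wedge\pi^i_\mu\bmod\theta$.

Differentiating gives $d\varpi^\mu\wedge\pi^i_\mu\equiv0\bmod\theta,\varpi$.
So for each fixed $i$, $d\varpi^\mu$ lies in the ideal generated by $\theta$,
$\varpi$ and the $\pi^i_\nu$. For $N\geqslant3$ this proves the claim, as in
Bryant's normal form theorem \cite[Ch.~II]{EDS}. For $N=2$ it only gives
\[
 d\varpi^\mu~\equiv~r^{\mu\nu\rho}\,\pi^1_\nu\wedge\pi^2_\rho
 \quad\bmod\theta,\varpi~,
\]
with $r$ totally symmetric. We must show that $r=0$.

Let $V$ be tangent to a fiber of $\cE\to Z$. By eqs~(\ref{eq:H1}) and
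(\ref{eq:H2}), $Vg^{\mu\nu}$ is proportional to $g^{\mu\nu}$, so after
rescaling, $g^{\mu\nu}$ is defined on $Z$. The functions
$s^i_{\mu\nu}=\pi^i_\mu(D_\nu)$ satisfy
$Vs^i_{\mu\nu}=(D_\nu D_\mu\theta^i)(V)$. As $V$ varies, these derivatives
run through all symmetric, $g$-trace-free arrays.

Fix a point of $Z$ and a complex null covector $\zeta$. Let $X$ be the complex
tangent vector with $\pi^1_\mu(X)=\zeta_\mu$ on which the rest of the coframe
vanishes, lifted arbitrarily to $\cE$. By Lemma~\ref{lem:H},
$h^{\mu\nu}(X)\zeta_\mu\zeta_\nu=0$ along the fiber. By eq.~(\ref{eq:H2}),
this quantity equals
\[
 -2\,r^{\mu\nu\rho}\zeta_\mu\zeta_\nu\;s^2_{\rho\lambda}\,
 g^{\lambda\sigma}\zeta_\sigma
\]
plus a term that is constant along the fiber. Differentiating along $V$ shows
that the symmetric product of $r(\zeta,\zeta,\cdot)$ and $g\zeta$ is a
multiple of $g$. Its rank is at most $2<n$, so $r(\zeta,\zeta,\cdot)=0$ for
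all null $\zeta$. Hence $r^{\mu\nu\rho}=g^{\mu\nu}l^\rho$, and total symmetry
forces $l=0$. \qed

\begin{prp} \label{prp:CK}~~
 There are independent variables $x^\mu$ and functions $q^i$ on $\cE$ such
 that the $\delta q^i$ span the same space as the $\theta^i$, and which
 identify $\cE$ with the infinite prolongation of a system
 \begin{equation} \label{eq:CK}
  F~:=~q_{00}-f(x,q,q_\mu,q_{a\nu})~=~0\qquad(1\leqslant a\leqslant n-1)~.
 \end{equation}
 If the light cone is fixed, the original $x^\mu$ may be used, up to a linear
 change.
\end{prp}
\textbf{Proof.}~~If $N\geqslant2$, or if the light cone is fixed, the system
$(\theta,\varpi)$ has $n+N$ independent first integrals $x^\mu,q^i$. We
choose them so that the $dx^\mu$ are independent on the Cartan distribution.
If $N=1$, then $Z$ is a contact manifold, and the Cartan plane at our point
projects isomorphically onto a Legendrian plane. We choose Darboux
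coordinates $x^\mu,q,q_\mu$ with the $dx^\mu$ independent on that plane. In
all cases we can replace $\theta^i$ by $\delta q^i$, and a linear change
makes $dx^0$ non-null.

Now $\theta_I=\delta q_I$. Hence the differentials of the $x^\mu$ and of the
$q^i_I$ with at most one zero in $I$ form a basis of the one-forms on $\cE$.
Every function on $\cE$ is then a function of finitely many of these
variables, in a unique way. For $q_{00}$ this gives eq.~(\ref{eq:CK}), since
$\theta_{00}\in\cM_2$. Applied to the original independent variables and
fields, it gives the inverse transformation. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Lagrangian}

We next show that eq.~(\ref{eq:CK}) is variational. We know that its
linearization has a self-adjoint form on solutions, whereas the Helmholtz
criterion requires this off shell.

Take $\theta=\delta q$ and normalize $g^{00}=1$. Then $\Box$ is the
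linearization of $F$, because the difference of the two operators annihilates
$\theta$ and contains no $D_0^2$. If $N\geqslant2$, Lemma~\ref{lem:H} with
$\Xi=0$ shows that $g$ is of first order, so $F$ is affine in the second
derivatives. Self-adjointness of $J=G\Box$ gives
\begin{equation} \label{eq:SA}
 D_\mu(g^{\mu\nu}G)~=~\sym(GB^\nu)~,\qquad
 B^\nu=\partial F/\partial q_\nu~.
\end{equation}
Apply $\delta$, and note that if $\delta G$ has order exactly $m$, then
$g^{\mu\nu}D_\mu\delta G$ has order exactly $m+1$. It follows that $G$ has
order at most $2$ if $N=1$ and at most $1$ if $N\geqslant2$. If the light
cone is fixed, $B^\nu$ is of first order and $G=G(x,q)$. We extend $G$ off
shell so that it does not depend on $q_{00}$, and put $\Delta=GF$.

\begin{prp} \label{prp:HELM}~~
 The linearization $\ell$ of $\Delta$ is formally self-adjoint off shell. If
 $N=1$, then $\Delta$ is a combination of minors of $(q_{\mu\nu})$, with
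 coefficients of first order.
\end{prp}
\textbf{Proof.}~~Write
$\ell=\Delta^{\mu\nu}D_\mu D_\nu+\Delta^\nu D_\nu+\ldots$; the matrices
$\Delta^{\mu\nu}$ are symmetric. Let $u,v,w$ be arbitrary functions of $x$,
and let $\simeq$ denote equality modulo total divergences. Then
\[
 w\cdot\ell v-v\cdot\ell w~\simeq~\mathsf{H}(v,w)~:=~
 H^\nu_{ij}\,(w^iv^j_\nu-v^iw^j_\nu)+H_{ij}\,w^iv^j~,
\]
where $H^\nu=\sym\Delta^\nu-D_\mu\Delta^{\mu\nu}$ is symmetric and $H$ is
antisymmetric. Both have order at most $3$. They vanish on $\cE$, where
$\ell=J$. Hence
\[
 H^\nu~=~K^\nu\cdot F+K^{\nu\rho}\cdot D_\rho F~,\qquad
 H~=~M\cdot F+M^\rho\cdot D_\rho F~,
\]
with the same symmetries in $i,j$; the dot contracts the index of $F$. Let
$\delta_u$ denote variation in the direction $u$. Since the second variation
of $\Delta$ is symmetric,
\begin{equation} \label{eq:CYC}
 \delta_u\mathsf{H}(v,w)+\delta_v\mathsf{H}(w,u)+\delta_w\mathsf{H}(u,v)
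 ~\simeq~0~.
\end{equation}
On $\cE$ we have $\delta_u\mathsf{H}(v,w)\simeq\Box u\cdot\chi(v,w)$, where
\begin{align*}
 \chi(v,w)~=~{}&K^\nu_{ij}(w^iv^j_\nu-v^iw^j_\nu)+M_{ij}w^iv^j\\
 &-D_\rho\bigl(K^{\nu\rho}_{ij}(w^iv^j_\nu-v^iw^j_\nu)
 +M^\rho_{ij}w^iv^j\bigr)~.
\end{align*}
The variational derivative of eq.~(\ref{eq:CYC}) with respect to $u$ shows
that $\Box^*\chi(v,w)$ vanishes modulo $\Box v$, $\Box w$ and their
derivatives. In other words, $\Box^*\chi=0$ in $(\cM\otimes\cM)^N$. Since
$\Box^*=G\Box G^{-1}$, Lemma~\ref{lem:CORNER} gives $\chi=0$ there. We use
this to prove that $H^\nu=0$.

\begin{itemize}
 \item Let $N\geqslant2$. Then $H^\nu$ is of second order and affine in the
       second derivatives, so we can take $K^{\nu\rho}=0$. The coefficient
       of $w^iv^j_\nu$ in $\chi$ is $K^\nu_{ij}-M^\nu_{ij}$, and its
       symmetric part gives $K^\nu=0$ on $\cE$. Thus $H^\nu$ and
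       $\partial H^\nu/\partial q_{00}$ vanish where $F=0$. Being affine in
       $q_{00}$, $H^\nu$ vanishes identically.
 \item Let $N=1$, so that $H$, $M$ and $M^\rho$ are absent. The components
       $(1,1)$ and $(2,0)$ of $\chi$ show that $K^{\nu\rho}=k\,g^{\nu\rho}$
       on $\cE$. Let $\partial_{\xi\eta}$ be the derivative with respect to
       $q_{\mu\nu}$ in the direction
       $\frac12(\xi_\mu\eta_\nu+\eta_\mu\xi_\nu)$, and put
       $Q(\xi)=\partial_{\xi\xi}^2\Delta$. The third order terms of
       $H^\nu\xi_\nu$ give $Q(\xi)=-k\,g(\xi,\xi)^2$ on $\cE$. But $\Delta$
       is affine in $q_{00}$, so $Q(dx^0)=0$ and $k=0$. Now $\chi=0$ gives
       $K^\nu=0$ on $\cE$ as well.

       Since $Q$ is affine in $q_{00}$ and vanishes on $\cE$, we have
       $Q=F\gamma$, where the quartic form $\gamma$ does not depend on
       $q_{00}$ and $\gamma(dx^0)=0$. By the symmetry of third derivatives,
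       $\partial_{\xi\eta}Q(\xi)=\partial_{\xi\xi}Q(\xi,\xi,\xi,\eta)$, with
       $Q$ polarized on the right. On $\cE$ this reads
       \[
        g(\xi,\eta)\,\gamma(\xi)~=~g(\xi,\xi)\,\gamma(\xi,\xi,\xi,\eta)~.
       \]
       So $\gamma(\xi)/g(\xi,\xi)^2$ is locally constant in $\xi$, and hence
       $\gamma=0$. Thus $Q=0$ identically, which characterizes the
       combinations of minors \cite{BCO}. By polarization,
       $\partial_{\xi\xi}\partial_{\xi\eta}\Delta=0$. Therefore $H^\nu$ is
       of second order and $\Delta^{0\nu}$ does not depend on $q_{00}$. It
       follows that $H^\nu$ is affine in $q_{00}$, and so $H^\nu=0$ as
       before.
\end{itemize}

It remains to treat $H$. Suppose that it has order $m\geqslant2$, and let
$\sigma_{k;ij}(\xi)$ be the symbol of $\delta H_{ij}$. Off shell,
eq.~(\ref{eq:CYC}) now gives
\[
 \sigma_{k;ij}(-\xi-\eta)+\sigma_{j;ki}(\xi)+\sigma_{i;jk}(\eta)~=~0~.
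\]
Applying $\partial^2/\partial\xi\,\partial\eta$ shows that $\sigma$ has
vanishing Hessian. It is homogeneous of degree $m\geqslant2$, so $\sigma=0$,
a contradiction. Hence $H$ is of first order. Since it vanishes on $\cE$, it
vanishes identically. \qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:EX}.}~~By Proposition~\ref{prp:HELM} and
the Helmholtz criterion \cite[Thm~5.92]{Ol}, $\Delta=-\delta L/\delta q$ for
some Lagrangian $L$. It is normal, and the linearization of $\Delta$ on $\cE$
is $J$, so its symplectic current is $\Omega$. Thus Proposition~\ref{prp:CK}
provides the equivalence. That $L$ can be chosen to be of first order when
$N\geqslant2$ is shown in the next section. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Branes and sigma models}

We now determine how the symbol depends on the first derivatives, for
$N\geqslant2$. Subtracting a linear function of $x$ from $q$, we may assume
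that $q^i_\mu=0$ at the point considered. Fix a nearby point of $E$, and
regard $A=g\otimes G$ as a function of the $N\times n$ matrix $v=(q^i_\mu)$
near $v=0$. In this section, $\partial_{\xi w}$ denotes the derivative in the
direction $w\xi^T$. The terms of the identity $H^\nu=0$ that contain second
derivatives give
\begin{equation} \label{eq:STAR}
 \partial_{\zeta u}\bigl(g(\xi,\xi)\,G(u,w)\bigr)~=~
 \partial_{\xi w}\bigl(g(\xi,\zeta)\,G(u,u)\bigr)~.
\end{equation}

\begin{prp} \label{prp:ODE}~~
 Every nondegenerate solution $g\otimes G$ of eq.~(\ref{eq:STAR}) can be
 written, after rescaling $g$ and $G$, as $\lambda\,g\otimes G$ with
 $\lambda(0)=1$ and
 \begin{equation} \label{eq:ODE}
  \begin{aligned}
   dg&=b\,dv\,g+g\,dv^Tb^T~,\qquad&dG&=b^Tdv^TG+G\,dv\,b~,\\
   db&=b\,dv\,b+\kappa\,g\,dv^TG~,&d\lambda&=-\lambda\tr(b\,dv)~,
  \end{aligned}
 \end{equation}
 for an $n\times N$ matrix function $b$ and a constant $\kappa$. In
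 particular, it is determined by $g(0)$, $G(0)$, $b(0)$ and $\kappa$.
\end{prp}
\textbf{Proof.}~~Setting $\zeta=\xi$ or $w=u$ in eq.~(\ref{eq:STAR}) and
polarizing, we find that
\[
 \partial_{\xi w}\bigl(g(\xi,\xi)G(u,u')\bigr)\qquad\mbox{and}\qquad
 \partial_{\zeta u}\bigl(g(\xi,\xi')G(u,u)\bigr)
\]
are totally symmetric in $(w,u,u')$ and in $(\zeta,\xi,\xi')$, respectively.
For null $\xi$, the first expression is
$(\partial_{\xi w}g(\xi,\xi))\,G(u,u')$. Since $N\geqslant2$, it can be
symmetric only if it vanishes. The second is treated in the same way. Hence
\[
 \partial_{\xi w}g(\xi,\xi)=a_1(\xi,w)\,g(\xi,\xi)~,\qquad
 \partial_{\xi w}G(w,w)=a_2(\xi,w)\,G(w,w)~,
\]
with bilinear $a_1,a_2$. Define $b$ by $3\,\xi^Tbw=(a_1+a_2)(\xi,w)$. A
symmetric trilinear form is determined by its diagonal, so
\begin{equation} \label{eq:WEYL}
 dg=\sigma g+b\,dv\,g+g\,dv^Tb^T~,\qquad dG=\rho\,G+b^Tdv^TG+G\,dv\,b~,
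\end{equation}
where $\sigma(w\xi^T)=\xi^Tbw-a_2(\xi,w)$ and
$\rho(w\xi^T)=\xi^Tbw-a_1(\xi,w)$. Thus $\rho+\sigma=-\tr(b\,dv)$. Note that
the first equation determines $b$, since a symmetric product of two vectors
cannot be a nonzero multiple of $g$.

Put $\Pi=db-b\,dv\,b$. Differentiating eq.~(\ref{eq:WEYL}) gives
\begin{equation} \label{eq:CURV}
 d\sigma\,g+2\sym(\Pi\wedge dv\,g)=0~,\qquad
 d\rho\,G-2\sym(G\,dv\wedge\Pi)=0~.
\end{equation}
Evaluate the first equation on $w\xi^T$ and $w'\eta^T$. For generic
$\xi,\eta$, there is a non-null covector orthogonal to both, and contracting
twice with it yields $d\sigma=0$. What remains is the equality of symmetric
products
\[
 \bigl(\Pi(w\xi^T)w'\bigr)\odot g\eta~=~
 \bigl(\Pi(w'\eta^T)w\bigr)\odot g\xi~.
\]
By unique factorization and linearity in $\xi$, we get
$\Pi(w\xi^T)w'=k(w,w')\,g\xi$ with a symmetric form $k$, that is,
$\Pi=g\,dv^Tk$. The values of $dv\wedge g\,dv^T$ span the antisymmetric
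matrices. So the trace of the second equation in (\ref{eq:CURV}) gives
$d\rho=0$, and the equation then says that the $G$-symmetric matrix $G^{-1}k$
commutes with $\mathfrak{so}(G)$. Hence $k=\kappa G$ for a function $\kappa$.

Since $\rho$ and $\sigma$ are closed, they can be removed by rescaling, and
we obtain eq.~(\ref{eq:ODE}). When the equation for $b$ is differentiated,
all terms cancel except $d\kappa\wedge g\,dv^TG$, so $\kappa$ is constant.
Finally, along each ray through $v=0$, eq.~(\ref{eq:ODE}) is a closed system
of ordinary differential equations. \qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:CL}.}~~Given $g_0$, $G_0$, $b_0$ and $c$,
let $L_0$ be the first term of eq.~(\ref{eq:BRANE}), formed with $g_0$, $G_0$
and $e=dx-b_0\,dq$. Then
\begin{align*}
 L_0~&=~\frac1c\Bigl(\sqrt{\det(g_0m)}-\det(1-b_0v)\Bigr)~,\\
 m~&=~(1-b_0v)^Tg_0^{-1}(1-b_0v)+c\,v^TG_0v~.
\end{align*}
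For $c\neq0$, $m$ is the metric induced on the graph of $v$ by
$\gamma=e^Tg_0^{-1}e+c\,dq^TG_0\,dq$. Split the vertical vector $w$ into its
normal part $w^\perp$ and a tangential part with components $y^\mu$. Then
\[
 \det m(v+t\,w\xi^T)~=~\det m(v)\,\bigl((1+t\,\xi_\mu y^\mu)^2
 +t^2\,\gamma(w^\perp,w^\perp)\,m^{-1}(\xi,\xi)\bigr)~.
\]
Taking the second derivative of the square root, we see that the symbol of
$L_0$ is the product of $g=m^{-1}$ and a quadratic form in $w$, and that it
equals $g_0\otimes G_0$ at $v=0$. By continuity, the same holds for $c=0$.
Coming from a Lagrangian, this symbol satisfies eq.~(\ref{eq:STAR}).
Differentiating $g=m^{-1}$ gives
\[
 b~=~m^{-1}\bigl((1-b_0v)^Tg_0^{-1}b_0-c\,v^TG_0\bigr)~.
\]
So $b(0)=b_0$, and $db-b\,dv\,b=-c\,g_0\,dv^TG_0$ at $v=0$, that is,
$\kappa=-c$.

Now choose $g_0$, $G_0$, $b_0$ and $-c$ to be the initial data of the given
symbol $A$. They are smooth functions on $E$. By Proposition~\ref{prp:ODE},
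$L_0$ has symbol $A$, so the variational expression
$\Delta+\delta L_0/\delta q$ is of first order. The homotopy formula
\cite[Thm~5.92]{Ol} provides a first order Lagrangian for it. Its symbol
vanishes, so as in the proof of Theorem~\ref{thm:UN}, it is given by an
$n$-form $\alpha$. This proves eq.~(\ref{eq:BRANE}).

For a fixed light cone, we saw in Section~4 that $G=G(x,q)$. The last step
then applies with $L_0=\frac12g^{\mu\nu}G_{ij}q^i_\mu q^j_\nu$ and proves
eq.~(\ref{eq:SIGMA}). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multisymplectic transformations and counterexamples}

For $N\geqslant2$ positive modes with one light cone, the manifold $E$ is now
an invariant of the theory. So is the multisymplectic manifold
$\bigwedge^nT^*E$, which contains the extended multiphase space of each local
fibration of $E$. When the light cone is fixed, the fibration is an invariant
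too, and so is $P$ itself. Recall that a De Donder--Weyl Hamiltonian is a
hypersurface in $P$, namely the image of the covariant Legendre
transformation.

\begin{cor} \label{cor:P}~~
 Let $n\geqslant3$ and $N\geqslant1$. Every equivalence between two theories
 of the form (\ref{eq:SIGMA}) with positive modes is induced by a fiber
 preserving diffeomorphism $f:E\to E'$. If $\alpha$ and $\alpha'$ are
 $(n-1)$-horizontal, the equivalences correspond one-to-one to the
 multisymplectic maps
 \[
  P\longrightarrow P'~,\qquad p\longmapsto f_*(p+\beta)~,
 \]
 with $\beta$ a closed $(n-1)$-horizontal $n$-form on $E$, that carry one
 Hamiltonian into the other.
\end{cor}
\textbf{Proof.}~~Let $\varpi^\mu=dx^\mu+\Xi^\mu$ be the basis of the span of
the $dx'^{\,\mu}$ that is dual to the $D_\mu$. By Proposition~\ref{prp:UN},
the two light cones agree. Computing the tensorial expression (\ref{eq:H2})
in the basis $dx'$, we see that $h^{\mu\nu}$ is a multiple of $g^{\mu\nu}$.
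Suppose that $\Xi$ had a nonzero leading symbol $\sigma(\xi)$. Since
$\delta g=0$, eq.~(\ref{eq:H}) would make $g\xi\odot\sigma(\xi)$ a multiple
of $g$, which is impossible for $n\geqslant3$. So $\Xi=0$ and $x'=x'(x)$.
Since $\delta q'=a\,\delta q$, also $q'=q'(x,q)$.

As in the proof of Theorem~\ref{thm:UN}, the Lagrangians then differ by a
closed form $\beta$. If $\alpha$ and $\alpha'$ are $(n-1)$-horizontal, the
difference is affine in the $q^i_\mu$, so $\beta$ is $(n-1)$-horizontal. The
covariant Legendre transformation commutes with $f$, and adding $\beta$ to
$L$ translates its image by $\beta$. Since the image determines $L$, the
converse holds as well. \qed

\medskip

The infinitesimal versions of these maps are sums of a canonical lift and a
translation by a closed form. They are the Hamiltonian vector fields
$X_++X_-$ of Ref.~\cite{FPR}, Section~2. Thus, for these theories, the strong
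restrictions on momentum dependence found there exclude no symmetry that acts
invertibly on the local observables and preserves $\Omega$.

Neither of our two main hypotheses can be dropped. For positivity this is
easy: the substitution $\chi\mapsto\chi+\partial_1\phi$ changes
$L=\partial_\mu\phi\,\partial^\mu\chi$ by a divergence, so it is an
equivalence, but it is not a point transformation. The condition on the light
cone is more interesting.

\begin{prp} \label{prp:EXAMPLE}~~
 For every $n\geqslant3$ there is a Poincar\'e invariant Lagrangian for two
 scalar fields which has two positive modes near the vacuum, but which, at
 points of $\cE$ arbitrarily close to the vacuum, is not equivalent to the
 theory of any normal Lagrangian.
\end{prp}
\textbf{Proof.}~~Raise indices with the Minkowski metric, and put
$y^\mu=x^\mu+\phi^{\mu\nu}\phi_\nu$. Near the zero jet, the $y^\mu$ can serve
as independent variables. Let $D'_\mu$ be their total derivatives, let
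$p_\mu=D'_\mu\chi$, and set
\[
 L\,d^{\,n}x~=~\tfrac12\,\phi_\mu\phi^\mu\,d^{\,n}x
 +\tfrac12\,p_\mu p^\mu\,d^{\,n}y~.
\]
The forms $\theta^1=d\phi-\phi_\mu dx^\mu$ and $\theta^2=d\chi-p_\mu dy^\mu$
arise from $\delta\phi$ and $\delta\chi$ by an invertible triangular
operator. Each summand of $L$ is the pull-back of a free Lagrangian. Hence
the field equations are equivalent to
$D_\mu D^\mu\phi=0=D'_\mu D'^{\,\mu}\chi$, which can be solved successively
for $\phi_{00}$ and $\chi_{00}$, and $\Omega$ is the sum of two free
currents. So $\theta^1,\theta^2$ are modes, with
\[
 J~=~\operatorname{diag}\bigl(D_\mu D^\mu,\;
 \det(D_\nu y^\lambda)\,D'_\mu D'^{\,\mu}\bigr)~,
\]
and they are positive near the zero jet.

We have $d\theta^1=dx^\mu\wedge d\phi_\mu$ and
$d\theta^2=dy^\mu\wedge dp_\mu$. The annihilator of the Cauchy
characteristics is therefore spanned by $\cM_1$, the $dx^\mu$ and the
$\delta y^\mu$. Wherever $\phi_\nu\neq0$, the $\delta y^\mu$ do not lie in
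$\cM_1$, so its rank exceeds $3n+2$. By Proposition~\ref{prp:UN}, an
equivalent normal Lagrangian would have two fields whose variations span the
same Pfaffian system, and the rank would be exactly $3n+2$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Outlook}

Three results have been obtained. First, for scalar theories with one light
cone, higher derivatives bring nothing new: if they can be removed from the
linearized theory, they can be removed from the full field equations. Second,
for two or more modes the resulting theories are branes and their sigma model
limits, and on a fixed space-time they are sigma models. Third, positivity of
the energy makes the first order description unique. For these theories,
multiphase space is not an additional structure. It is determined by the
local observables and the symplectic current underlying the Peierls--DeWitt
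bracket.

All of this is local on $\cE$. By uniqueness, the local configuration spaces
of a positive theory with $N\geqslant2$ fit together into the leaf space of a
foliation, but we have not examined when that space is a manifold. Gauge
fields and fields with spin are not covered by Definition~\ref{dfn:MODES},
and for them electric-magnetic duality shows that the uniqueness statement
must be modified. Finally, Proposition~\ref{prp:UN} attaches a canonical
Pfaffian system to every theory with positive modes, whatever its light
cones. By Proposition~\ref{prp:EXAMPLE}, it need not be a contact system. It
would be interesting to know which systems occur, since they may lead to
multisymplectic manifolds of field theory other than the multiphase spaces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{appendix}
\section{Appendix}

We show that the hypothesis of Theorem~\ref{thm:EX} can be verified at the
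level of principal symbols. Consider an analytic Lagrangian of any order for
$m$ fields $u^a$. Assume that $\cE$ is analytic and that $\cM$ is presented
by the linearized field equations $\ell\,\delta u=0$. Let $\mathbb{K}$ be the
field of meromorphic germs on $\cE$, let $\cD=\mathbb{K}[D_\mu]$ and
$S=\mathbb{K}[\xi_\mu]$, and write $\cM$ for $\cD^m/\cD^m\ell$ from now on.

A filtration of $\cM$ is \emph{good} if it is obtained by assigning weights
to a finite set of generators. The high degree part of the $S$-module
$\gr\cM$ then describes the dispersion relation and the polarizations of
short waves. For $N$ scalar waves with one light cone, it is that of $R^N$,
where $R=S/(g(\xi,\xi))$ and $g$ is nondegenerate.

\begin{prp} \label{prp:GO}~~
 Let $n\geqslant4$, and suppose that for some good filtration $F_k$, the
 module $\gr\cM$ is isomorphic to $R^N$ in all sufficiently high degrees.
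 Then $\cM\cong\cD^N/\cD^N\Box$, with $\Box$ of second order and principal
 part $g^{\mu\nu}D_\mu D_\nu$.
\end{prp}
\textbf{Proof.}~~The module $\cM$ is torsion and $\ell$ is a square matrix,
so $\ell$ is injective. Hence $\Ext^j_\cD(\cM,\cD)=0$ for $j\geqslant2$. We
use that $\cD$ has global dimension at most $n$, and that each good
filtration gives a convergent spectral sequence from $\Ext_S(\gr\cM,S)$ to
$\Ext_\cD(\cM,\cD)$, whose differentials raise $j$ by one \cite[Ch.~2]{Bj}. A
nonzero submodule of finite dimension over $\mathbb{K}$ would have nonzero
$\Ext^n$, and this would be a quotient of $\Ext^n_\cD(\cM,\cD)$. So $\cM$ has
no such submodule.

Let $F'_k$ consist of the elements that, for some $r$, are mapped into
$F_{k+r}$ by all operators of order at most $r$. Then $F'_k=F_k$ for large
$k$, and the new graded module $\gr'\cM$ has no nonzero element annihilated
by all the $\xi_\mu$. Since $R$ has depth $n-1\geqslant2$, it follows that
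$\gr'\cM$ embeds in $R^N$, with a cokernel $Q$ of finite dimension. In
particular, $F'_{-1}=F'_{-2}=\ldots$ is a finite-dimensional submodule, hence
zero, and $F'$ is a good filtration.

For $j\geqslant2$ we have $\Ext^j_S(\gr'\cM,S)\cong\Ext^{j+1}_S(Q,S)$. This
vanishes unless $j=n-1$, where it is dual to $Q$. Since $n-2\geqslant2$, it
survives in the spectral sequence, so $Q=0$. A basis $\theta$ of $F'_0$ now
generates $\cM$, and $g^{\mu\nu}\theta_{\mu\nu}\in F'_1$ gives a relation
$\Box\theta=0$. The resulting map $\cD^N/\cD^N\Box\to\cM$ is an isomorphism,
because it induces one on graded modules. \qed

\medskip

In this presentation, the class of $\Omega$ has a bilinear representative
that satisfies $D_\mu\Omega^\mu(u,v)=\Gamma u\cdot\Box v$ whenever
$\Box u=0$. The operator $\Gamma$ is unique modulo left multiples of $\Box$
\cite{KV}. Its principal symbol is a matrix over $R$, the bilinear form that
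$\Omega$ induces on the polarizations of short waves.

\begin{prp}~~
 If, in the situation of Proposition~\ref{prp:GO}, this bilinear form has
 nonzero determinant in $R$, then outside a proper analytic subset of $\cE$
 the theory has $N$ modes with one light cone.
\end{prp}
\textbf{Proof.}~~Conserved bilinear currents, modulo trivial ones, form the
space
\[
 \operatorname{Tor}_1^\cD(\cM,\cM)~\cong~
 \operatorname{Hom}_\cD\bigl(\Ext^1_\cD(\cM,\cD),\cM\bigr)~,
\]
where left and right modules are identified by formal adjoints. This space
can be computed from any free resolution of length one. The resolution by the
self-adjoint operator $\ell$ shows that $\Omega$, being its Green current,
corresponds to an isomorphism. In the resolution by $\Box$, this isomorphism
is the map $\cD^N/\cD^N\Box^*\to\cD^N/\cD^N\Box$ defined by $\Gamma$.

Let the symbol of $\Gamma$ have degree $r$. Since its determinant is nonzero,
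the map raises the order of every element by exactly $r$. As it is onto,
$r=0$. So $\Gamma$ is an invertible matrix of functions $G$, and comparison
of symbols gives $\Box^*G=G\Box$. Exchanging $u$ and $v$ and changing the
sign of the current replaces $G$ by $G^T$, so the antisymmetry of $\Omega$
implies $G=G^T$. Thus $J=G\Box$ is self-adjoint, with Green current $\Omega$.
Only finitely many meromorphic coefficients occur in these identities, and we
exclude their poles and the zeros of $\det g$ and $\det G$. \qed

\end{appendix}

\begin{thebibliography}{99}

\bibitem{FPR} M.~Forger, C.~Paufler and H.~R\"omer, \emph{Hamiltonian
 multivector fields and Poisson forms in multisymplectic field theory},
 J.~Math.\ Phys.\ \textbf{46} (2005) 112903.

\bibitem{FR} M.~Forger and S.V.~Romero, \emph{Covariant Poisson brackets in
 geometric field theory}, Commun.\ Math.\ Phys.\ \textbf{256} (2005)
 375--410.

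\bibitem{FS} M.~Forger and M.O.~Salles, \emph{On covariant Poisson brackets
 in classical field theory}, arXiv:1501.03780.

\bibitem{BHL} T.J.~Bridges, P.E.~Hydon and J.K.~Lawson, \emph{Multisymplectic
 structures and the variational bicomplex}, Math.\ Proc.\ Cambridge Philos.\
 Soc.\ \textbf{148} (2010) 159--178.

\bibitem{Kh} I.~Khavkine, \emph{Presymplectic current and the inverse problem
 of the calculus of variations}, arXiv:1210.0802.

\bibitem{Gr} M.~Grigoriev, \emph{Presymplectic structures and intrinsic
 Lagrangians}, arXiv:1606.07532.

\bibitem{AKO} I.M.~Anderson, N.~Kamran and P.J.~Olver, \emph{Internal,
 external, and generalized symmetries}, Adv.\ Math.\ \textbf{100} (1993)
 53--100.

\bibitem{dRM} C.~de~Rham and A.~Matas, \emph{Ostrogradsky in theories with
 multiple fields}, arXiv:1604.08638.

\bibitem{CKR} M.~Crisostomi, R.~Klein and D.~Roest, \emph{Higher derivative
 field theories: degeneracy conditions and classes}, arXiv:1703.01623.

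\bibitem{KV} J.~Krasil'shchik and A.~Verbovetsky, \emph{Homological methods
 in equations of mathematical physics}, arXiv:math/9808130.

\bibitem{CW} \v{C}.~Crnkovi\'c and E.~Witten, \emph{Covariant description of
 canonical formalism in geometrical theories}, in: Three Hundred Years of
 Gravitation, Cambridge University Press, 1987.

\bibitem{Zu} G.~Zuckerman, \emph{Action principles and global geometry}, in:
 Mathematical Aspects of String Theory, World Scientific, 1987.

\bibitem{Ch} D.~Christodoulou, \emph{The Action Principle and Partial
 Differential Equations}, Princeton University Press, 2000.

\bibitem{Bo} G.~Boillat, \emph{Nonlinear electrodynamics: Lagrangians and
 equations of motion}, J.~Math.\ Phys.\ \textbf{11} (1970) 941--951.

\bibitem{RT} J.G.~Russo and P.K.~Townsend, \emph{Nonlinear electrodynamics
 without birefringence}, arXiv:2211.10689.

\bibitem{EDS} R.L.~Bryant, S.S.~Chern, R.B.~Gardner, H.L.~Goldschmidt and
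 P.A.~Griffiths, \emph{Exterior Differential Systems}, Springer, 1991.

\bibitem{Ge} D.~Gessler, \emph{On the Vinogradov $\mathcal{C}$-spectral
 sequence for determined systems of differential equations}, Differential
 Geom.\ Appl.\ \textbf{7} (1997) 303--324.

\bibitem{BCO} J.M.~Ball, J.C.~Currie and P.J.~Olver, \emph{Null Lagrangians,
 weak continuity, and variational problems of arbitrary order}, J.~Funct.\
 Anal.\ \textbf{41} (1981) 135--174.

\bibitem{Ol} P.J.~Olver, \emph{Applications of Lie Groups to Differential
 Equations}, 2nd edition, Springer, 1993.

\bibitem{Bj} J.-E.~Bj\"ork, \emph{Rings of Differential Operators},
 North-Holland, 1979.

\end{thebibliography}

\end{document}
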